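\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\typ}{\mathrm{typ}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Alt}{\mathrm{Alt}}

\title[Online permutation embedding: short proofs]{Online Permutation Embedding:\\
Short Proofs of the Bellman Equation and the Scaling Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Altschuler, Dubroff and Tikhomirov found a recursion for the least expected time
needed to select a given pattern online from a uniform random stream. They
deduced that the easiest, typical, monotone and hardest patterns have four
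different scaling constants. We give simpler proofs of both results. The
recursion follows from one pathwise inequality. For the scaling constants, a
change of variables separates the two arguments of the recursion, and explicit
comparison functions then replace the computer verification of three dynamic
programs of length $5000$. The remaining arithmetic can be done on a pocket
calculator. Every numerical bound of the original theorem is recovered or
improved, and the constant for the easiest patterns is found exactly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\Pi_k$ for the permutations of $\{1,\dots,k\}$, and let $X_1,X_2,\dots$ be
independent and uniform on $[0,1]$. An \emph{online algorithm} for
$\pi\in\Pi_k$ consists of finite stopping times $\tau_1<\dots<\tau_k$ for which
$X_{\tau_1},\dots,X_{\tau_k}$ almost surely have the same relative order as
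$\pi(1),\dots,\pi(k)$. Its running time is $T=\tau_k$, and $\beta(\pi)$ denotes
the infimum of $\E T$ over all such algorithms.

The increasing pattern is the classical case. Online selection of increasing
subsequences goes back to Samuels and Steele \cite{SS}, and Arlotto, Mossel and
Steele \cite{AMS} proved that $\beta(\Id_k)\sim k^2/2$. General patterns were
introduced by Altschuler, Dubroff and Tikhomirov \cite{ADT}. We reprove their two
main results, Theorems~\ref{thm:bellman} and~\ref{thm:scaling} below, without
assuming anything from their paper. Theirs are the only earlier proofs we know.

\subsection{Bellman equation}
The entries of $\pi$ below $\pi(1)$ form a pattern $L(\pi)$, and those above
$\pi(1)$ form a pattern $R(\pi)$. Put $\beta(\emptyset)=0$, and for $p,q\ge0$ let
\[
 \phi_{p,q}(u)=\frac pu+\frac q{1-u}\quad(0<u<1),\qquad
 G(p,q)=\min_{0\le a<b\le1}\frac{1+\int_a^b\phi_{p,q}(u)\,du}{b-a}.
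\]

\begin{theorem}[Bellman equation \cite{ADT}]\label{thm:bellman}
Every non-empty permutation satisfies
$\beta(\pi)=G\big(\beta(L(\pi)),\beta(R(\pi))\big)$.
\end{theorem}

The proof exhibits an optimal algorithm, called \emph{canonical} in \cite{ADT}.
The accompanying tail bounds take only a few more lines.

\begin{theorem}[Probability bounds \cite{ADT}]\label{thm:tails}
The canonical algorithm has $\E T=\beta(\pi)$, and
$\PP\big(|T-\beta(\pi)|>y\beta(\pi)^{3/4}\big)\le4y^{-2}$ for $y>0$. Every
algorithm has $\PP\big(T\le\lambda\beta(\pi)\big)\le\lambda$ for $0<\lambda<1$.
\end{theorem}

\subsection{Scaling laws}
Let $\beta_k^-$, $\beta_k^\typ$ and $\beta_k^+$ be the minimum, mean and maximum
of $\beta$ over $\Pi_k$. Let $\Alt_k=(2,1,4,3,\dots)\in\Pi_k$, with last entry
$k$ when $k$ is odd.

\begin{theorem}[Scaling limits]\label{thm:scaling}
The sequences $\beta_k^-/k^2$, $\beta_k^\typ/k^2$ and $\beta_k^+/k^2$ converge,
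and their limits satisfy
\[
 0.4881\le c_-\le0.4885,\qquad 0.492\le c_\typ\le0.49967,\qquad
 0.50547\le c_+\le0.50568 .
\]
In particular, $c_-<c_\typ<\frac12<c_+$. Moreover,
$\beta(\Alt_k)/k^2\to c_-$.
\end{theorem}

The version in \cite{ADT} has $1/4\le c_-\le0.48867$,
$0.48934\le c_\typ\le0.49967$, and the same bounds on $c_+$. The last assertion
was conjectured there, together with an exact value for $c_-$ that we confirm in
Remark~\ref{rem:alt}.

\begin{remark}
The original proof runs three dynamic programs up to $k=5000$ in interval
arithmetic, which involves millions of values of $G$. Here the numerical input
consists of twelve solutions of one scalar equation (Table~\ref{tab:path}),
eighteen evaluations of one explicit formula (Table~\ref{tab:typ}), and routine
arithmetic with these numbers.
\end{remark}

\subsection{Open problems}
We do not settle the stronger conjecture of \cite{ADT} that $\Alt_k$ minimizes
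$\beta$ for every $k$. Nor do we classify the maximizers, although
Section~\ref{sec:plus} shows that complete binary trees with paths of twelve
vertices attached at the bottom come within $0.00021$ of $c_+$.

\subsection{Organization}
Section~\ref{sec:overview} explains the method and its sources.
Theorems~\ref{thm:bellman} and~\ref{thm:tails} are proved in
Sections~\ref{sec:rec} and~\ref{sec:prob}. Theorem~\ref{thm:scaling} is proved in
Sections~\ref{sec:toll} and~\ref{sec:compare}, which do not depend on
Section~\ref{sec:prob}.

\section{Technical overview}\label{sec:overview}

\subsection{Notation and conventions}
\begin{itemize}
\item \textbf{Trees.} The tree of a non-empty $\pi$ has a root whose two
subtrees are the trees of $L(\pi)$ and $R(\pi)$. Every binary tree arises in this
way. If $\pi$ is uniform in $\Pi_k$, then $|L(\pi)|$ is uniform in
$\{0,\dots,k-1\}$, and given this size, $L(\pi)$ and $R(\pi)$ are independent and
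uniform.
\item \textbf{Square-root scale.} We put
\[
 h=\sqrt{2\beta},\qquad \Psi(x,y)=\sqrt{2G(x^2/2,y^2/2)},\qquad
 \eta(x,y)=\Psi(x,y)-x-y .
\]
Theorem~\ref{thm:bellman} then reads $h(\pi)=\Psi(h(L),h(R))$. Thus $h$ is the sum
of the \emph{tolls} $\eta$ at the vertices of the tree.
\item \textbf{Concavity.} As a minimum of non-decreasing affine functions, $G$
is concave and non-decreasing in each argument. It is also symmetric.
\item \textbf{Constants.} Throughout,
\[
 \alpha=(9/32)^{1/3}=0.655185\ldots,\qquad
 C=\frac{2^{1/3}\alpha}{2-2^{-1/3}}=0.684309\ldots.
\]
\end{itemize}

\subsection{Bellman equation}
We use the potential of \cite{ADT}, and credit each observation with the amount
by which accepting it would lower that potential. Each credit has mean one. The
total credit is at least the initial potential, with equality for the canonical
algorithm. This proves both directions at once, and replaces the truncated
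submartingale and the coupling of thinned streams in \cite{ADT}. The threshold
equation involved is that of the classical house-hunting problem \cite{FK}. The
accounting is in the spirit of the amortization lemma of Kleinberg, Waggoner and
Weyl \cite{KWW} and of the use of Wald's identity in \cite{AMS}.

\subsection{Scaling laws}
The main new ingredient is Lemma~\ref{lem:sep}, which writes the toll as a
minimum over one parameter, with $x$ and $y$ in separate terms. The substitution
behind it is the energy--momentum relation for a relativistic two-body decay.
The lemma shows that $\eta(x,y)$ is close to $\alpha(1/x+1/y)^{1/3}$. This
expression is in turn within five percent of
$\alpha\big(x^{-1/3}+y^{-1/3}-(x+y)^{-1/3}\big)$, which nearly telescopes over a
tree. Adding a multiple of $h^{-1/3}$ to $h$ therefore gives an almost additive
quantity, and each bound follows by induction.

We take three further ideas from \cite{ADT}: viewing $\sqrt\beta$ as a sum of
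tolls, superadditivity for the maximum, and Jensen's inequality for the mean.
Comparison with explicit test functions is standard for the increasing pattern
\cite{AMS,Sek}.

\section{Recursive formula and algorithm}\label{sec:rec}

\subsection{Thresholds}

\begin{lemma}\label{lem:threshold}
Let $c>0$, and let $\phi\ge0$ be a convex function with bounded sublevel sets on
an open interval $J$. There is a unique $v$ with $\int_J(v-\phi)_+=c$. It equals
the minimum of $(c+\int_I\phi)/|I|$ over bounded subintervals $I$, and this
minimum is attained at $I=\{\phi<v\}$.
\end{lemma}

\begin{proof}
For $v\ge\inf\phi$, the integral increases strictly and continuously from $0$ to
$\infty$. At the solution, $\int_I(v-\phi)\le c$ for every $I$, with equality for
the interval $\{\phi<v\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bellman}}
Define $B(\emptyset)=0$ and $B(\sigma)=G(B(L(\sigma)),B(R(\sigma)))$, and write
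$\phi_\sigma=\phi_{B(L(\sigma)),B(R(\sigma))}$. We must show that $\beta=B$.

Run any algorithm for $\pi$. The values selected so far cut $[0,1]$ into gaps,
and each remaining entry of $\pi$ has to go into a specific gap. Let $\pi_I$ be
the pattern of the entries destined for the gap $I$. The potential
\[
 V=\sum_I B(\pi_I)/|I|
\]
starts at $B(\pi)$ and ends at $0$.

For $t\le T$, let $I$ be the gap of the entry being sought at time $t$. This
entry is the first one of $\sigma=\pi_I$. If $X_t$ falls in $I$ at relative
position $u$, accepting it splits $I$ into two gaps with patterns $L(\sigma)$ and
$R(\sigma)$, and so lowers $V$ by $(B(\sigma)-\phi_\sigma(u))/|I|$. Let $Y_t$ be
the positive part of this number, whether or not $X_t$ is accepted. Put $Y_t=0$
if $X_t\notin I$ or $t>T$. The event $\{t\le T\}$, the gap $I$ and the pattern
$\sigma$ are known at time $t-1$, so Lemma~\ref{lem:threshold} gives
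\begin{equation}\label{eq:mean}
 \E[Y_t\mid X_1,\dots,X_{t-1}]
 =\ind_{\{t\le T\}}\int_0^1\big(B(\sigma)-\phi_\sigma(u)\big)_+\,du
 =\ind_{\{t\le T\}} .
\end{equation}
Hence $\E\sum_tY_t=\E T$. Since $V$ drops by at most $Y_t$ at time $t$,
\begin{equation}\label{eq:pathwise}
 B(\pi)\le\sum_tY_t\qquad\text{almost surely,}
\end{equation}
and therefore $\E T\ge B(\pi)$.

The \emph{canonical algorithm} accepts $X_t$ exactly when $Y_t>0$. It
terminates, because each selection waits for an interval of positive length. It
has equality in \eqref{eq:pathwise}, so $\E T=B(\pi)$. \qed

\subsection{Separating the variables}
For $x\ge0$ and $r>0$, let
\[
 e(x,r)=\int_0^1\Big(\sqrt{x^2+r^2t^2}-x\Big)\,dt
 =\int_0^1\frac{r^2t^2\,dt}{x+\sqrt{x^2+r^2t^2}} .
\]
The second form shows that $e$ decreases in $x$, that $e/r^2$ decreases in $r$,
and that $e(x,r)\le r^2/(6x)$. Explicitly, $e(0,r)=r/2$, and for $x>0$,
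\begin{equation}\label{eq:closed}
 e(x,r)=\tfrac12\sqrt{x^2+r^2}+\frac{x^2}{2r}\operatorname{arsinh}\frac rx-x .
\end{equation}

\begin{lemma}[Separation]\label{lem:sep}
For all $x,y\ge0$,
\begin{equation}\label{eq:sep}
 \eta(x,y)=\min_{r>0}\Big\{\frac1{2r}+e(x,r)+e(y,r)\Big\}.
\end{equation}
In particular, $\eta$ decreases in each argument, and
$0\le\eta\le\eta(0,0)=\sqrt2$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_{x^2,y^2}$, whose infimum is $(x+y)^2$. By
Lemma~\ref{lem:threshold}, $z=\Psi(x,y)$ solves $\int_0^1(z^2-\phi)_+=2$. Put
$E(r)=\sqrt{x^2+r^2}+\sqrt{y^2+r^2}$, and for $w>x+y$ let $r=r(w)>0$ solve
$E(r)=w$. Then $w^2+x^2-y^2=2w\sqrt{x^2+r^2}$, whence
\begin{equation}\label{eq:quadratic}
 u(1-u)\big(w^2-\phi(u)\big)=r^2-\Big(wu-\sqrt{x^2+r^2}\Big)^2 .
\end{equation}
Both roots lie in $[0,1]$, so $\{\phi<w^2\}$ has length $2r/w$. Integrating this
length against $d(w^2)$ gives
\begin{equation}\label{eq:area}
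 \int_{x+y}^z2r(w)\,dw=1 .
\end{equation}
Equivalently, $\int_0^\infty(z-E(r))_+\,dr=\frac12$. Since $E$ is convex and
increasing, Lemma~\ref{lem:threshold} gives
$z=\min_r\big(\frac12+\int_0^rE\big)/r$, which is \eqref{eq:sep}.
\end{proof}

\section{Probability bounds}\label{sec:prob}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
By \eqref{eq:pathwise}, $T\le n$ forces $Y_1+\dots+Y_n\ge\beta(\pi)$. By
\eqref{eq:mean} and Markov's inequality, this has probability at most
$n/\beta(\pi)$, which proves the last assertion.

Now run the canonical algorithm. Consider a vertex $v$ whose subtree has value
$h_v=\Psi(x,y)$ and whose toll is $\eta_v$, and let $I_v$ be the gap in which it
is placed. Given the earlier selections, its relative position $U$ is uniform on
a fixed interval $(a,b)$. By \eqref{eq:quadratic}, $ab=x^2/h_v^2$. So
$\E U^{-2}=h_v^2/x^2$ if $x>0$, and symmetrically $\E(1-U)^{-2}=h_v^2/y^2$ if
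$y>0$. Multiplying along the path from the root gives
$\E|I_v|^{-2}=h(\pi)^2/h_v^2$.

The credit for placing $v$ is at most
$(h_v^2-(x+y)^2)/(2|I_v|)\le h_v\eta_v/|I_v|$, and rejected observations get no
credit. Since $\beta(\pi)-T$ is the sum of the martingale differences
$Y_t-\ind_{\{t\le T\}}$,
\[
 \operatorname{Var}T\le\E\sum_tY_t^2\le h(\pi)^2\sum_v\eta_v^2
 \le\sqrt2\,h(\pi)^3=4\beta(\pi)^{3/2}.
\]
Chebyshev's inequality finishes the proof.
\end{proof}

\section{Scaling limits: existence and toll estimates}\label{sec:toll}

\subsection{Existence of $c_+$ and $c_\typ$}
The existence of $c_-$ will come with its value in Section~\ref{sec:minus}. Since
$0\le\eta\le\sqrt2$, the sequence $(2\beta^+_{k-1})^{1/2}$ is superadditive and
$O(k)$. So $c_+$ exists by Fekete's lemma.

For the mean we use the quicksort recurrence, which is standard for sums over
random binary search trees (see, e.g., \cite{HJ}) and is solved by induction:
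\begin{equation}\label{eq:quick}
 f_k=\frac2k\sum_{i<k}f_i+t_k\ \ (k\ge1)\quad\Longrightarrow\quad
 f_k=(k+1)\Big(f_0+\sum_{j=1}^{k-1}\frac{2t_j}{(j+1)(j+2)}\Big)+t_k .
\end{equation}
Let $H_k$ be the value of $h$ at a uniform element of $\Pi_k$. The tolls are
bounded, so \eqref{eq:quick} gives a constant $\kappa$ for which
$Z_k=H_k-\kappa(k+1)$ has mean $O(1)$. Given the subtree sizes $i$ and $j$, we
have $Z_k=Z_i+Z_j'+O(1)$, where $Z_i$ and $Z_j'$ are independent and $O(k)$. Thus
$\E Z_k^2$ obeys \eqref{eq:quick} with $t_k=O(k)$, so it is $O(k\log k)$. It
follows that $\beta_k^\typ/k^2\to\kappa^2/2$.

\subsection{Estimates on the toll}
Let $\delta(x)=\min_{r>0}\{1/(2r)+e(x,r)\}$. The bound $e(x,r)\le r^2/(6x)$ shows
that $\delta(x)\le\alpha x^{-1/3}$, and that $\eta(x,y)$ decreases to $\delta(x)$
as $y\to\infty$. For $a,b>0$, put
\[
 W(a,b)=(1/a+1/b)^{1/3},\qquad \Delta(a,b)=a^{-1/3}+b^{-1/3}-(a+b)^{-1/3}.
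\]

\begin{lemma}\label{lem:lower}
Let $x,y>0$.
\begin{enumerate}
\item[(a)] If $\eta=\eta(0,y)$, then $\eta/(6y+\frac92)\le\eta-1\le1/(6y)$.
\item[(b)] $\delta(x)^3\ge\alpha^3/(x+0.3\,\delta(x))$ and
$\eta(x,x)^3\ge2\alpha^3/(x+0.15\,\eta(x,x))$.
\item[(c)] $\eta(x,y)^3\ge\delta(x)^3+\delta(y)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two cases of \eqref{eq:area}, and Lemma~\ref{lem:threshold} applied to
$r\mapsto\sqrt{x^2+r^2}$, give
\begin{equation}\label{eq:three}
 \int_0^{\eta(0,y)}\Big(2s-\frac{s^2}{y+s}\Big)ds
 =\int_0^{\eta(x,x)}\!\sqrt{s(4x+s)}\,ds
 =2\int_0^{\delta(x)}\!\sqrt{s(2x+s)}\,ds=1 .
\end{equation}
In the first integral, Jensen's inequality with weight $s^2$ yields
$\eta^2-1\ge\eta^3/(3y+\frac94\eta)$. Hence $\eta\ge1$, and dividing by
$\eta+1\le2\eta$ gives the lower bound in (a). For the upper bound, take $r=1$ in
\eqref{eq:sep}. Jensen's inequality with weight $\sqrt s$ gives
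$\int_0^t\sqrt{s(c+s)}\,ds\le\frac23t^{3/2}\sqrt{c+0.6t}$, which proves (b).

For (c), let $S^3=\delta(x)^3+\delta(y)^3$, $\lambda=\delta(x)/S$ and
$\mu=\delta(y)/S$. Since $e/r^2$ decreases in $r$,
\[
 e(x,r)\ge\lambda^2e(x,r/\lambda)\ge\lambda^2\Big(\delta(x)-\frac\lambda{2r}\Big)
 =\lambda^3\Big(S-\frac1{2r}\Big).
\]
Add the same bound for $y$, and use $\lambda^3+\mu^3=1$ in \eqref{eq:sep}.
\end{proof}

Call $(x,a)$ \emph{admissible} if $a>0$ and either $x=0$ or $x^3\ge\frac32a$. Put
\[
 \rho(0,a)=\frac{3a}8,\qquad \rho(x,a)=\frac{(a-x)_+^2}{3.3\,a}\quad(x>0).
\]

\begin{lemma}\label{lem:upper}
If $(x,a)$ and $(y,b)$ are admissible, then
$\eta(x,y)\le\alpha W(a,b)+\rho(x,a)+\rho(y,b)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:sep} with $r^3=\frac32ab/(a+b)$, for which
$\frac1{2r}+\frac{r^2}{6a}+\frac{r^2}{6b}=\alpha W(a,b)$. It suffices to show
that $e=e(x,r)$ satisfies $e-r^2/(6a)\le\rho(x,a)$. For $x=0$, this is the
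AM--GM inequality.

Let $x>0$, so that $r\le x$, and put $w(t)=\sqrt{x^2+r^2t^2}-x$. On $(0,1]$ we
have $tw'/w=1+x/(x+w)>1.7$, so $w(t)/t^{1.7}$ increases. The function
$v(t)=2.7\,e\,t^{1.7}$ has the same integral as $w$, so $w-v$ changes sign once,
from negative to positive. As $v$ increases, $\int v(w-v)\ge0$, and therefore
$\int w^2\ge\int v^2\ge1.65\,e^2$. Integrating $r^2t^2=2xw+w^2$ now gives
$r^2/3\ge2xe+1.65\,e^2$. Consequently,
\[
 e-\frac{r^2}{6a}\le\frac{2(a-x)e-1.65\,e^2}{2a}\le\rho(x,a). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:algebra}
For $a,b>0$, we have $\alpha W\le C\Delta$ and
$\frac14ab\,(a+b)^{-7/3}\le W-\Delta\le0.043\,W$.
\end{lemma}

\begin{proof}
By homogeneity, assume $a+b=1$. Let $s=a^{1/3}+b^{1/3}\in(1,2^{2/3}]$. Then
\[
 \frac1W=(ab)^{1/3}=\frac{s^3-1}{3s},\qquad 1-\frac\Delta W=\frac{(s-1)^3}{3s}.
\]
The last expression increases with $s$, and at $a=b$ it equals
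$1-\alpha/C<0.043$. The lower bound on $W-\Delta$ is equivalent to
$3s(s-1)\big(\frac{s^2+s+1}{3s}\big)^4\le4$. Here the left side increases with
$s$ and is below $3.9$ at $s=1.6$.
\end{proof}

\subsection{Short paths}
Let $P_k=h(\Id_k)$, so that $P_{k+1}=\Psi(0,P_k)$; this is the recursion of
\cite{AMS}. By the first integral in \eqref{eq:three}, $z=\Psi(0,y)$ is the root
$z>y$ of
\[
 z^2-y^2-2y^2\log(z/y)=2 .
\]
The left side increases in $z$, so substitution checks each entry of
Table~\ref{tab:path} against the preceding one to within $2\cdot10^{-6}$. The map
$\Psi(0,\cdot)$ is $1$-Lipschitz, since $\Psi$ increases and $\eta$ decreases.
Hence the error in $P_k$ is at most $2k\cdot10^{-6}$.

\begin{table}[ht]
\small
\begin{tabular}{rrr|rrr}
$k$&$P_k$&$s_k$&$k$&$P_k$&$s_k$\\\hline
1&1.414214&        & 8& 8.715516&0.00290\\
2&2.508463&0.00488 & 9& 9.733926&0.00218\\
3&3.566841&0.00792 &10&10.750475&0.00173\\
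4&4.609468&0.00765 &11&11.765507&0.00154\\
5&5.643134&0.00646 &12&12.779279&0.00160\\
6&6.670992&0.00511 &13&13.791987&0.00190\\
7&7.694768&0.00389 &  &         &
\end{tabular}
\medskip
\caption{Values of $h$ on short paths. The slack
$s_k=1.00566(k+1)-P_k-CP_k^{-1/3}$ is used in Section~\ref{sec:plus}.}
\label{tab:path}
\end{table}

By monotonicity, $h\ge P_2>2.5$ on every tree with at least two vertices.

\section{Scaling limits: comparison functions}\label{sec:compare}

\subsection{The value of $c_-$ and the lower bound on $c_\typ$}\label{sec:minus}
Let $\delta_1=\delta(\sqrt2)$. Lemma~\ref{lem:lower}(b) and the trial value
$r=\sqrt2$ give $0.562<\delta_1<0.5626$. Define $\varepsilon$ and $\omega$ by
\[
 \sqrt2+\delta_1=2-\varepsilon,\qquad \delta_1=\alpha(\sqrt2+\omega)^{-1/3}.
\]
Then $0.0231<\varepsilon<0.0238$ and $\omega>0.16$. Put $\Phi_-(0)=1$, and let
$\Phi_-(x)=x+\alpha(x+\omega)^{-1/3}$ for $x\ge\sqrt2$. This function is
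increasing.

\begin{proposition}\label{prop:minus}
A tree with $k$ vertices and $\ell$ leaves satisfies
$\Phi_-(h)\ge k+1-\varepsilon\ell$.
\end{proposition}

\begin{proof}
Equality holds for $k=0,1$. By induction, it suffices to prove
\[
 \Phi_-(\Psi(x,y))\ge\Phi_-(x)+\Phi_-(y)
\]
for $x\le y$ in $\{0,\sqrt2\}\cup[2.5,\infty)$ with $y>0$. Write $a=x+\omega$ and
$b=y+\omega$.

\emph{Case 1: $x=0$.} With $\eta=\eta(0,y)$, we need
$\alpha\big(b^{-1/3}-(b+\eta)^{-1/3}\big)\le\eta-1$. For $y=\sqrt2$,
Table~\ref{tab:path} shows that the left side is below $0.092$ and the right side
is above $0.094$. For $y\ge2.5$, the AM--GM inequality and $\eta\ge1$ bound the
left side by $\frac13\alpha\eta\,(b(b+1))^{-2/3}$. Lemma~\ref{lem:lower}(a) then
applies, because
\[
 (b(b+1))^{2/3}\ge(y+0.6)^{4/3}\ge1.45\,(y+0.6)\ge\alpha\big(2y+\tfrac32\big).
\]

\emph{Case 2: $x>0$.} We have $\delta(x)\ge\alpha a^{-1/3}$. For $x=\sqrt2$ this
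is the definition of $\omega$, and for $x\ge2.5$ it follows from
Lemma~\ref{lem:lower}(b), since $\delta(x)<\frac12$. The same holds for $y$, so
$\eta(x,y)\ge\alpha W(a,b)$ by Lemma~\ref{lem:lower}(c). Also
$\alpha W-\omega\le2^{1/3}\delta_1-\omega<0.55$. The monotonicity of $\Phi_-$ and
the tangent line to $t^{-1/3}$ at $t=a+b$ therefore give
\[
 \Phi_-(\Psi(x,y))\ge\Phi_-(x+y+\alpha W)
 \ge\Phi_-(x)+\Phi_-(y)+\alpha\Big(W-\Delta-\frac{0.55}{3(a+b)^{4/3}}\Big).
\]
The last bracket is positive by Lemma~\ref{lem:algebra}, since
$\frac{ab}{4(a+b)}\ge\frac a8>0.19$.
\end{proof}

Every tree has $\ell\le(k+1)/2$ and $\Phi_-(h)\le h+1$, so
$h\ge(1-\varepsilon/2)k-1$. On the other hand,
\[
 h(\Alt_{k+2})-h(\Alt_k)=\sqrt2+\eta\big(\sqrt2,h(\Alt_k)\big)\longrightarrow
 2-\varepsilon .
\]
Thus $c_-$ exists, and
\[
 c_-=\lim_{k\to\infty}\frac{\beta(\Alt_k)}{k^2}
 =\frac12\Big(1-\frac\varepsilon2\Big)^2\in[0.4881,\,0.4885].
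\]
For a uniform permutation and $k\ge2$, \eqref{eq:quick} gives $\E\ell=(k+1)/3$.
Averaging Proposition~\ref{prop:minus} yields
$c_\typ\ge\frac12(1-\varepsilon/3)^2>0.492$.

\begin{remark}\label{rem:alt}
Write $\sqrt2+\delta_1=\sqrt2\cosh t_0$. The last equation in \eqref{eq:three}
becomes $\sinh2t_0=1+2t_0$, which says that $t_0$ minimizes $(1+2t)\coth t$ on
$(0,\infty)$. The minimum is $2\cosh^2t_0=8c_-$. Substituting $x=\exp(-2t)$ gives
the formula conjectured in \cite{ADT}:
\[
 c_-=\min_{0<x<1}\frac{(1+x)(1-\log x)}{8(1-x)} .
\]
\end{remark}

\subsection{The bounds on $c_+$}\label{sec:plus}

\begin{proposition}
$c_+\ge0.50547$.
\end{proposition}

\begin{proof}
Let $\Phi(x)=x+C(x+0.13)^{-1/3}$ and $q=2^{-1/3}$. For $x\ge12.7$,
Lemma~\ref{lem:upper} with $a=b=x$ gives $\eta(x,x)<0.36$. Then
Lemma~\ref{lem:lower}(b) gives $\eta(x,x)\ge C(2-q)(x+0.054)^{-1/3}$. Hence
\[
 \Phi(\Psi(x,x))\ge2x+C(2-q)(x+0.054)^{-1/3}+Cq\,(x+0.245)^{-1/3}\ge2\Phi(x),
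\]
where the last step uses convexity and $0.054(2-q)+0.245\,q<0.26$.

Start from the path with twelve vertices, and repeatedly join two copies of the
current tree under a new root. After $m$ steps the tree has $13\cdot2^m-1$
vertices, and $\Phi(h)\ge2^m\Phi(P_{12})>13.07095\cdot2^m$. Therefore
$c_+\ge\frac12(13.07095/13)^2>0.50547$.
\end{proof}

\begin{proposition}
$c_+\le0.50568$.
\end{proposition}

\begin{proof}
Let $K=1.00566$, so that $K^2/2<0.50568$. Let $\Phi_+(x)=x+Cx^{-1/3}$, which
increases for $x\ge1$. Extend the slacks of Table~\ref{tab:path} by $s_1=0.004$
and by $s_k=0$ for $k\ge14$. We show by induction that every tree with $k\ge2$
vertices satisfies
\begin{equation}\label{eq:plus}
 \Phi_+(h)\le K(k+1)-s_k .
\end{equation}

\emph{Case 1: the root has one child.} For $k\le13$, \eqref{eq:plus} says that
$h\le P_k$, which follows from the induction hypothesis and monotonicity. For
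$k\ge14$, let $y$ be the larger of $P_{13}$ and the value of $h$ on the subtree.
Then $\Phi_+(y)\le Kk$. Lemma~\ref{lem:lower}(a) and the convexity of $t^{-4/3}$
give
\[
 \Phi_+(\Psi(0,y))-\Phi_+(y)\le1+\frac1{6y}-\frac C3\Big(y+\frac12\Big)^{-4/3}.
\]
The right side decreases for $y\ge8$, and at $y=13.5$ it is below $1.0056<K$.

\emph{Case 2: the root has two children.} Let the subtrees have sizes $i\le j$
and values $x,y$. Take $a=x$ if $i\ge2$, and $a=5/3$ if $i=1$. Then $(x,a)$ is
admissible, and
\[
 x+\rho(x,a)+Ca^{-1/3}\le K(i+1)-s_i .
\]
For $i\ge2$ this is the induction hypothesis, and for $i=1$ the left side is
below $2.004$. Choose $b$ from $y$ in the same way. We have $h\ge a+b$: this is
clear if $i\ge2$, and otherwise $\eta(x,y)\ge\delta_1>2(5/3-\sqrt2)$.
Lemmas~\ref{lem:upper} and~\ref{lem:algebra} now give
\[
 \Phi_+(h)\le x+y+\rho(x,a)+\rho(y,b)+C\Delta(a,b)+C(a+b)^{-1/3}
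 \le K(k+1)-s_i-s_j .
\]
It remains to see that $s_i+s_j\ge s_k$. This holds because
$s_1,\dots,s_6\in[0.004,0.008]$, all later slacks lie in $[0,0.004]$, and
$i\le6$ whenever $s_k\ne0$.
\end{proof}

\subsection{The upper bound on $c_\typ$}
Now let $K=0.999669$, so that $K^2/2<0.49967$. Put
\[
 D=\frac{\alpha}{2K^{1/3}}\int_0^1\frac{dt}{(t(1-t))^{1/3}}
  =\frac{\alpha\,\Gamma(2/3)^2}{2K^{1/3}\,\Gamma(4/3)}=0.672749\ldots.
\]
Define $u_k=K(k+1)-d_k$, where $u_0,\dots,u_8$ are the numbers in
Table~\ref{tab:typ} and $d_k=D(k+0.68)^{-1/3}$ for $k\ge9$. The next proposition
completes the proof of Theorem~\ref{thm:scaling}.

\begin{table}[ht]
\footnotesize
\begin{tabular}{c|c|cccc|cr}
$k$&$u_k$&$i=0$&$i=1$&$i=2$&$i=3$&$\rho_k\le$&$\theta_k\approx$\\\hline
0&0       &&&&&0.26992&$-0.001$\\
1&$\sqrt2$&$P_1$&&&&0.01642&0.022\\
2&2.50847 &$P_2$&&&&0.00495&0.016\\
3&3.55997 &3.56685 (0.90)&3.54614 (1.07)&&&0.00206&0.014\\
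4&4.59433 &4.60269 (0.92)&4.58595 (1.15)&&&0.00099&0.012\\
5&5.61956 &5.62811 (0.94)&5.61208 (1.20)&5.61739 (1.26)&&0.00052&0.012\\
6&6.63920 &6.64753 (0.95)&6.63148 (1.23)&6.63856 (1.33)&&0.00028&0.011\\
7&7.65509 &7.66310 (0.96)&7.64677 (1.25)&7.65462 (1.37)&7.65656 (1.41)&0.00016&0.011\\
8&8.66830 &8.67595 (0.96)&8.65931 (1.27)&8.66751 (1.40)&8.67038 (1.46)&0.00009&0.010
\end{tabular}
\medskip
\caption{The middle columns are upper bounds on $\Psi(u_i,u_{k-1-i})$, obtained
by putting the bracketed value of $r$ into \eqref{eq:closed} and \eqref{eq:sep}.
The other values of $i$ follow by symmetry. The last two columns are defined in
the proof of Proposition~\ref{prop:typ}.}
\label{tab:typ}
\end{table}

\begin{proposition}\label{prop:typ}
For every $k\ge0$, we have $2\beta_k^\typ\le u_k^2$.
\end{proposition}

\begin{proof}
Since $G$ is concave and monotone, Jensen's inequality and induction reduce the
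claim to
\begin{equation}\label{eq:super}
 \frac1k\sum_{i+j=k-1}\Psi(u_i,u_j)^2\le u_k^2\qquad(k\ge1).
\end{equation}
For $k\le8$, this follows from the corresponding row of Table~\ref{tab:typ}. Fix
$k\ge9$, and put $a_i=K(i+0.72)$ and $\rho_i=\rho(u_i,a_i)$. Every pair
$(u_i,a_i)$ is admissible, so Lemma~\ref{lem:upper} gives
\[
 \Psi(u_i,u_j)\le z_i:=u_i+u_j+\rho_i+\rho_j+\alpha W(a_i,a_j)\qquad(j=k-1-i).
\]
We bound the mean and the variance of $z_0,\dots,z_{k-1}$.

\emph{The mean.} Since $a_i-u_i=d_i-0.28K$, we have $\rho_i=0$ for $i\ge14$, and
$\rho_9+\dots+\rho_{13}<10^{-4}$. Together with the table, this gives
\begin{equation}\label{eq:sum1}
 2\sum_i\rho_i\le0.591 .
\end{equation}
Next, $d_0+\dots+d_8>4.3259$ and $d_9<0.31567$. The trapezoid rule for the convex
function $D(t+0.68)^{-1/3}$ on $[9,k]$ gives
$2\sum_{9\le i<k}d_i\ge(3k+1.04)d_k-28.04\,d_9$. Hence
\begin{equation}\label{eq:sum2}
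 2\sum_{i<k}d_i\ge(3k+1.04)\,d_k-0.1996 .
\end{equation}

For the terms $W(a_i,a_j)$, let $M=k+0.44$ and consider the convex function
$F(t)=W(t,M-t)=t^{-1/3}(1-t/M)^{-1/3}$. We compare $\sum_{i<k}F(i+0.72)$ with
$\int_0^MF$. By the midpoint rule, the terms with $4\le i\le k-5$ add up to at
most $\int_{4.22}^{M-4.22}F$. Each of the two ends contributes an excess
$\Lambda(F)$, where
\[
 \Lambda(f)=\sum_{i=0}^3f(i+0.72)-\int_0^{4.22}f .
\]
The binomial series writes $F$ as $t^{-1/3}$ plus a positive combination of the
powers $t^{m-1/3}$, $m\ge1$. Direct evaluation gives $\Lambda(t^{-1/3})<-0.605$
and $\Lambda(t^{2/3})<-0.02$, and $\Lambda(t^{m-1/3})\le0$ for $m\ge2$ by the
midpoint rule. So $\Lambda(F)<-0.605$, and
\begin{equation}\label{eq:sum3}
 \sum_{i+j=k-1}\alpha W(a_i,a_j)\le2DM^{2/3}-0.7928\le(2k+1.04)\,d_k-0.7928 .
\end{equation}
The last step uses the tangent line to $t^{2/3}$ at $t=k+0.68$. Combining
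\eqref{eq:sum1}--\eqref{eq:sum3}, we obtain
\[
 \sum_{i<k}z_i\le Kk(k+1)-kd_k-0.002=ku_k-0.002 .
\]

\emph{The variance.} Put $\theta_i=d_i-\rho_i-\alpha a_i^{-1/3}$. Then
\[
 z_i=K(k+1)-\alpha(KM)^{-1/3}-\theta_i-\theta_j+\alpha(W-\Delta)(a_i,a_j).
\]
Every $\theta_i$ lies in $[-0.002,0.023]$. For $i\le8$ see the table, and for
$i\ge9$ use $0.97d_i\le\alpha a_i^{-1/3}\le d_i<0.32$ and $\rho_i<10^{-4}$. The
last term lies in $[0,0.043]$ by Lemma~\ref{lem:algebra}, since
$\alpha W(a_i,a_j)<1$. Thus the $z_i$ lie in an interval of length $0.1$, and
their variance is at most $0.0025$.

Finally, $u_k\ge0.99k$, so
\[
 \frac1k\sum_{i<k}z_i^2\le\Big(u_k-\frac{0.002}k\Big)^2+0.0025<u_k^2 .
\]
This proves \eqref{eq:super}.
\end{proof}

\end{document}
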